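\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\cc}{{\mathbb C}}
\renewcommand{\O}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Donaldson-Thomas Invariants of\\ Intersecting Super-rigid Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We determine all isolated curves in a Calabi-Yau threefold whose
Donaldson-Thomas contribution is a product of the factors found by
Behrend and Bryan for disjoint super-rigid rational curves. A very
general tree of super-rigid curves is of this kind exactly when its
dual graph is a Dynkin or extended Dynkin diagram, and we compute the
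product. As an application, we find five lines on a smooth quintic
whose contribution is an infinite product over the positive roots of
$\widetilde D_4$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $Y$ be a smooth complex projective threefold with $K_Y\cong\O_Y$
and $H^1(\O_Y)=0$. Let $C\subset Y$ be a reduced curve with components
$C_1,\dots,C_r$. A \emph{cycle on $C$} is a sum
$\gamma=\sum\gamma_iC_i$ with $\gamma_i\ge0$, and we put
$|\gamma|=\sum\gamma_i$.

We call $C$ \emph{isolated} if every cycle on $C$ is an isolated point
of the space of cycles. The subschemes with cycle $\gamma$ and
holomorphic Euler characteristic $n$ then form an open and closed part
$J_n(Y,\gamma)$ of the Hilbert scheme. Let $N_n(Y,\gamma)$ be the
degree of its virtual class, and put
\[
Z(Y,C)=\sum_{n,\gamma}N_n(Y,\gamma)\,q^nv^\gamma,\qquad
v^\gamma=v_1^{\gamma_1}\cdots v_r^{\gamma_r}.
\]
The answers will be written in terms of
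\[
M(q)=\prod_{m\ge1}(1-q^m)^{-m},\qquad
\Phi(v)=\prod_{m\ge1}\bigl(1-(-q)^mv\bigr)^m.
\]
Behrend and Bryan \cite{BB} proved that
$Z(Y,C)=M(-q)^{\chi(Y)}\prod_i\Phi(v_i)$ when the $C_i$ are pairwise
disjoint and \emph{super-rigid}, that is, smooth and rational with
normal bundle $\O(-1)^{\oplus2}$.

Our first aim is the exact range of such a formula. Call $C$
\emph{acyclic} if $H^1(\O_Z)=0$ for every closed subscheme $Z$
supported on $C$. We prove (Theorem~\ref{main}) that an isolated curve
satisfies
\begin{equation}\label{product}
Z(Y,C)=M(-q)^{\chi(Y)}\prod_{\gamma\ne0}\Phi(v^\gamma)^{n_\gamma}
\end{equation}
for some integers $n_\gamma$ \emph{if and only if} it is acyclic.
Nothing is assumed about intersections, singularities or normal
bundles.

Our second aim is to compute the exponents when super-rigid curves
meet in nodes. For a connected acyclic curve the dual graph $\Gamma$
is a tree, and we show that it must be a Dynkin or extended Dynkin
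diagram. Conversely, for such a tree and a very general neighbourhood,
$C$ is isolated and acyclic, and the exponents are
(Theorem~\ref{trees})
\begin{equation}\label{exponents}
m_\gamma=\begin{cases}1&\text{if }Q(\gamma)=1,\\
r+1&\text{if }Q(\gamma)=0,\\ 0&\text{otherwise,}\end{cases}
\qquad
Q(\gamma)=\sum_i\gamma_i^2-\sum_{\text{edges }ij}\gamma_i\gamma_j.
\end{equation}
So the product runs over the real and imaginary positive roots of
$\Gamma$. For $\widetilde D_4$ we give an explicit genericity condition
and realize it by five lines on a smooth quintic
(Theorem~\ref{quintic}). For the other extended diagrams we do not
claim that a sufficiently general neighbourhood occurs in a projective
$Y$. Nor do we obtain a closed formula for curves which are not
acyclic.

Finite products of this shape are known for contractible curves, from
Bryan, Katz and Leung \cite{BKL} in Gromov-Witten theory and from Toda
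\cite{Toda} in Donaldson-Thomas theory. The Dynkin case of
(\ref{exponents}) belongs to that circle of results. Toric and formally
toric configurations are treated in \cite{MNOP,KLM}. Pardon \cite{Pa}
has proved that the two theories agree on every isolated cycle, which
leaves open what the contribution is. As far as we know, the criterion
for (\ref{product}), the classification of the graphs, and the infinite
products are new. Our deformation argument follows the strategy of
Ionel and Parker \cite{IP} and uses Pardon's regluing construction.

\subsection{Gromov-Witten contributions}

Let $C$ be a compact reduced curve in any complex threefold $U$, with
$K_U\cdot C_i=0$. If the connected genus $g$ stable maps with cycle
$\gamma$ form an open set of the moduli space, let $N^{GW}_g(U,\gamma)$
be the degree of its virtual class. For isolated $C$ put
\[
Z_{GW}(U,C)=\exp\sum_{g\ge0,\ \gamma\ne0}N_g^{GW}(U,\gamma)\,
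u^{2g-2}v^\gamma.
\]
We set $q=-e^{iu}$ throughout and use the following facts.

\begin{itemize}
\item[(a)] In a holomorphic family of threefolds, an open part of the
relative space of stable maps which is proper over the base has locally
constant virtual degree.

\item[(b)] A super-rigid curve has a neighbourhood isomorphic to a
neighbourhood of the zero section in $\O(-1)^{\oplus2}$ \cite{La1}. Its
series $Z_{GW}$ is $\Phi(v)$, whose coefficients are rational functions
of $q$ \cite{FP,BB}.

\item[(c)] For an isolated curve in $Y$, each $v^\gamma$-coefficient of
$Z(Y,C)/M(-q)^{\chi(Y)}$ is a rational function of $q$, equal to the
same coefficient of $Z_{GW}(Y,C)$. Indeed, the quotient is the stable
pair contribution, by Behrend's theorem \cite{Beh} and the cycle-local
DT/PT correspondence (\cite{Ob}; see also \cite[Theorem~B]{BR}). One
then applies Pardon's correspondence \cite[\S1.4]{Pa} to the
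characteristic function of the point $\gamma$.

\item[(d)] The minimal resolution of a rational double point has a
smooth versal deformation space. It is a finite cover of that of the
singularity, and the periods of a symplectic form over the exceptional
curves are coordinates on it. The deformed singularity is singular
exactly where the period of a root vanishes \cite{Bri,KM}. For
$A_{p-1}$ the family is the closure of the graph of the functions
$(x-\lambda_0)\cdots(x-\lambda_j)/a$, $0\le j\le p-2$, on
\begin{equation}\label{An}
ab=(x-\lambda_0)\cdots(x-\lambda_{p-1}),\qquad\lambda_0=0.
\end{equation}
\end{itemize}

\section{The Product Formula}

\subsection{Deforming a neighbourhood}

\begin{lem}\label{reglue}
Let $B$ be a compact reduced curve in a complex threefold $U$. Every
class in $H^1(T_U|_B)$ is the restriction of the Kodaira-Spencer class
of a deformation, over a disc, of a neighbourhood of $B$.
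\end{lem}
\begin{proof}
Choose a general point on each component. Their complement in $B$ is
affine, so the class is represented by sections of $T_U|_B$ on small
annuli around these points. Extend them to a vector field $\theta$ near
the annuli. Cut a thin neighbourhood of $B$ along the annuli and reglue
it by the time $\epsilon$ flow of $\theta$.
\end{proof}

\begin{defn}
Fix $d\ge1$. A \emph{configuration} is a compact reduced curve $B$ in a
complex threefold $U$, together with a homomorphism $H_2(U)\to\zz^r$
taking each component of $B$ to a nonzero vector with non-negative
entries. The \emph{degree} of a cycle is the sum of the entries of its
image. We require that
\begin{itemize}
\item[(i)] each component has degree at most $d$, and $K_U$ has degree
zero on it;
\item[(ii)] each cycle on $B$ of degree at most $d$ is isolated;
\item[(iii)] $H^1(\O_Z)=0$ for each $Z$ supported on $B$ whose cycle has
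degree at most $d$.
\end{itemize}
Its \emph{series} is $Z_{GW}(U,B)$, written in $v_1,\dots,v_r$ and
truncated above degree $d$.
\end{defn}

\begin{lem}\label{deform}
Let $\mathcal U\to\Delta$ be a deformation of a neighbourhood of a
configuration $B$. For small $\epsilon$ outside a countable set, the
irreducible curves in $U_\epsilon$ which specialize to cycles on $B$ of
degree at most $d$ form a configuration $B_\epsilon$ with the same
series.
\end{lem}
\begin{proof}
Shrink $\mathcal U$ so that it retracts to $B$. There are finitely many
cycles on $B$ of degree at most $d$, and near each the relative cycle
space is finite over $\Delta$. After a finite base change, the nearby
cycles and their components therefore move in finitely many sections.
Sums and summands of specializing cycles also specialize. So these
nearby cycles are exactly the cycles on $B_\epsilon$ of degree at most
$d$. This gives (i) and (ii), and (a) gives the equality of series.

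It suffices to check (iii) for pure one-dimensional $Z$. These lie in
the $d$-th infinitesimal neighbourhood of the surface swept out by
$B_\epsilon$, which is projective over a smaller $\Delta$. For each
Hilbert polynomial, the locus in its relative Hilbert scheme where the
degree is at most $d$ and $H^1(\O_Z)\ne0$ is proper over $\Delta$. Its
image misses $0$, so it is discrete.
\end{proof}

\subsection{Acyclic curves}

\begin{prop}\label{GWproduct}
Let $C\subset U$ be isolated and acyclic, with $K_U\cdot C_i=0$. Then
$Z_{GW}(U,C)=\prod_{\gamma\neq0}\Phi(v^\gamma)^{n_\gamma}$ for integers
$n_\gamma\ge0$.
\end{prop}
\begin{proof}
Fix $d$ and regard a small neighbourhood of $C$ as a configuration. By
(b), it is enough to turn it into a disjoint union of super-rigid
curves by finitely many applications of Lemma~\ref{deform}. Suppose by
induction that the components of degree less than $e$ are super-rigid
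and pairwise disjoint.

A connected cycle of degree at most $e$ is then either a component of
degree $e$, or a multiple of a super-rigid curve $\Sigma$. For a
nonconstant stable map $f$ to $\Sigma$ we have $H^0(f^*N_\Sigma)=0$, so
all deformations of $f$ factor through the unique deformation of
$\Sigma$. Hence Lemma~\ref{deform} preserves the induction hypothesis,
and each new component of degree $e$ is a deformation of an old one.

By (iii), a component $\Sigma$ of degree $e$ is smooth and rational, so
$\chi(N_\Sigma)=0$. Let $\ell$ be the total length of the Douady space
at these components. In any deformation, the relative Douady space at
$\Sigma$ is finite over $\Delta$ and has dimension at least
$\chi(N_\Sigma)+1=1$. Thus each $\Sigma$ survives, and $\ell$ does not
increase.

If $\Sigma$ is not super-rigid, then $H^1(N_\Sigma)\ne0$. This space is
a quotient of $H^1(T_U|_B)$, so Lemma~\ref{reglue} gives a deformation
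in which $\Sigma$ is obstructed to first order. The relative Douady
space at $\Sigma$ then has no section, so its general fibre has at least
two points. The number of components of degree $e$ has gone up. As it
is bounded by $\ell$, after finitely many steps they are all
super-rigid.

Suppose that two components $\Sigma_1,\Sigma_2$ of degree at most $e$
meet in a scheme $P$. Near each point of $P$, the two smooth branches
lie on a smooth surface $h=0$. Choose $\xi\in H^0(T_U|_P)$ with
$dh(\xi)\ne0$ at each point. Lift its Mayer-Vietoris coboundary in
$H^1(T_U|_{\Sigma_1\cup\Sigma_2})$ to $B$, and apply
Lemma~\ref{reglue}. The first order displacements of the two curves
differ by $\xi$ along $P$. So near $P$ the values of $h$ on the deformed
curves differ by $\epsilon(dh(\xi)+o(1))$, and the curves become
disjoint. Disjointness is an open condition, so we may treat all pairs
in turn. This completes the induction.
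\end{proof}

\subsection{Minimal curves}

For the converse we use an analogue of Laufer's minimally elliptic
cycles \cite{La2}. Call a pure one-dimensional $Z\subset Y$
\emph{minimal} if $H^1(\O_Z)\ne0$, but $H^1(\O_{Z'})=0$ for all closed
subschemes $Z'\subsetneq Z$.

\begin{lem}\label{minimal}
Let $Z$ be minimal. Every nonzero map $\O_Z\to\omega_Z$ is injective,
with cokernel of finite length $-2\chi(\O_Z)$. Moreover $h^0(\O_Z)=1$.
\end{lem}
\begin{proof}
The image is some $\O_{Z'}$ with
$H^1(\O_{Z'})^*=\Hom(\O_{Z'},\omega_Z)\ne0$, so $Z'=Z$. The sheaves
$\O_Z$ and $\omega_Z$ have equal lengths at the generic points and
opposite Euler characteristics. This gives the first claim, and
$\chi(\O_Z)\le0$. A nonzero non-unit $f\in H^0(\O_Z)$ would be a zero
divisor. Then $f\O_Z$ and $\O_Z/f$ would be structure sheaves of proper
nonempty subschemes, and both would have $\chi>0$. So $H^0(\O_Z)$ is a
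field.
\end{proof}

\begin{prop}\label{finite}
If $C\subset Y$ is not acyclic, there are a cycle $\gamma\ne0$ on $C$
and $n\le0$ such that the set $J_n(Y,\gamma)$ is finite and nonempty.
\end{prop}
\begin{proof}
If a connected component $C'$ of $C$ has $H^1(\O_{C'})\ne0$, take
$\gamma=[C']$ and $n=\chi(\O_{C'})$. The only point of $J_n(Y,\gamma)$
is $C'$. So assume $H^1(\O_C)=0$. In particular each $C_i$ is a smooth
rational curve.

Among the cycles of subschemes supported on $C$ with $H^1(\O)\ne0$,
choose $\gamma$ with $|\gamma|$ least. Some $\gamma_i$ is at least $2$.
Let $n$ be least with $J_n(Y,\gamma)\neq\emptyset$. By
Lemma~\ref{minimal}, $n\le0$. Every $Z\in J_n(Y,\gamma)$ is pure and
has $H^1(\O_Z)\ne0$, so it is minimal, with $h^0(\omega_Z)=1-n$.

\emph{Suppose $n<0$.} Choose $-n$ general points of $C_i$, and a nonzero
section $\sigma$ of $\omega_Z$ vanishing in the fibres at these points.
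Each point contributes at least $\gamma_i$ to the length $-2n$ of the
cokernel. Hence $\gamma_i=2$, and $\sigma$ generates $\omega_Z$
everywhere else. If $Z$ had another component $C_j$, then
$\omega_Z|_{C_j}$ would be trivial. Since $h^0(\omega_Z)\ge2$, a nonzero
section would vanish along $C_j$, contrary to Lemma~\ref{minimal}. So
$\gamma=2C_i$, and $Z$ is the double structure given by a subbundle
$\O(2-n)\subset N_{C_i}$. As $\deg N_{C_i}=-2$, this subbundle is
unique.

\emph{Suppose $n=0$.} Each $Z$ has $\omega_Z\cong\O_Z$. Being Gorenstein
of codimension two, it is a local complete intersection. The set
$J_0(Y,\gamma)$ is projective, so it suffices to show that every map to
it from a smooth connected projective curve $B$ is constant. Let
$\mathcal Z\subset Y\times B$ be the family, $N$ its normal bundle, and
$\pi$ the projection to $B$. The sheaf $\Lambda=R^1\pi_*\O_{\mathcal Z}$
is invertible, and since $K_Y$ is trivial,
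$\det N=\omega_{\mathcal Z/B}=\pi^*\Lambda^{-1}$. Thus $c_1(N)$ and
$c_1(T_{Y\times B})$ come from $B$, and Riemann-Roch gives
\[
-\deg\Lambda=\chi(\O_{\mathcal Z})
=\frac1{12}\int_{[\mathcal Z]}\bigl(c_2(T_Y)-c_2(N)\bigr).
\]
Now $[\mathcal Z]=\gamma\times B$. So the first term vanishes, and so
does the second, which is the self-intersection of $\gamma\times B$.
Therefore $\deg\Lambda=0$.

All the fibres $Z_b$ lie in one thickening $W$ of $C$, and
$H^1(\O_W)\otimes\O_B\to\Lambda$ is surjective. As $\deg\Lambda=0$, its
kernel is constant. Dually, the line
$H^0(\omega_{Z_b})\subset H^0(\omega_W)$ does not depend on $b$. The
annihilator of a generator of this line is the ideal of $Z_b$, so the
family is constant.
\end{proof}

We can now state the criterion.

\begin{thm}\label{main}
For an isolated curve $C\subset Y$ the following are equivalent:
\begin{itemize}
\item[(i)] $C$ is acyclic;
\item[(ii)] $Z(Y,C)=M(-q)^{\chi(Y)}\prod_{\gamma\ne0}
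\Phi(v^\gamma)^{n_\gamma}$ for some integers $n_\gamma$;
\item[(iii)] $N_n(Y,\gamma)=0$ for all $n\le0$ and all cycles
$\gamma\ne0$ on $C$.
\end{itemize}
When they hold, $n_\gamma=N_1(Y,\gamma)\ge0$.
\end{thm}
\begin{proof}
Proposition~\ref{GWproduct} and (c) show that (i) implies (ii), with
$n_\gamma\geq0$. Expanding (ii) in $q$ gives (iii) and the value of
$n_\gamma$. If (i) fails, take $n$ and $\gamma$ from
Proposition~\ref{finite}. The scheme $J_n(Y,\gamma)$ has its virtual
dimension, so $N_n(Y,\gamma)$ is its length, and (iii) fails.
\end{proof}

\section{Trees of super-rigid curves}

\subsection{Families of trees}

Let $\Gamma$ be a tree with $r$ vertices. A \emph{tree of type $\Gamma$}
is a germ of a complex threefold $U$ along a nodal curve $C$ with dual
graph $\Gamma$ and super-rigid components. By (b), it is made from $r$
copies of $\O(-1)^{\oplus2}$. For each edge, one identifies
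neighbourhoods of two points of the zero sections by a germ
$(\cc^3,0)\to(\cc^3,0)$.

The positions of the points and the gluing germs range over a vector
space, subject to Zariski open conditions on the positions and the
linear terms. A \emph{slice} is the set of admissible data in a
finite-dimensional subspace. It is a connected manifold carrying a
holomorphic family of trees. A property holds for a \emph{very general}
tree if, in every sufficiently large slice, it holds outside countably
many proper analytic subsets.

\begin{defn}
An \emph{escaping family} for $C$ is a family of trees
$\mathcal U\to\Delta$ with central member $C$, together with a family of
nonconstant stable maps $f:\Sigma\to\mathcal U$ over $\Delta$. We require
that $f(\Sigma_0)\subset C$, while for $\epsilon\ne0$ the curve
$\Sigma_\epsilon$ is smooth and does not map into the tree.
\end{defn}

\begin{lem}\label{generic}
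Let $V$ be a slice containing a tree $C\subset U$.
\begin{itemize}
\item[(i)] If $C$ is acyclic, so are the members of $V$ outside
countably many proper analytic subsets.
\item[(ii)] For each $\gamma$ there is an analytic subset
$V_\gamma\subset V$ outside which $N_0^{GW}(\,\cdot\,,\gamma)$ is defined
and constant. If $C$ has no escaping family of genus zero, then
$C\notin V_\gamma$.
\item[(iii)] If $C$ is acyclic and all $N_0^{GW}(U,\gamma)$ are defined,
then $C$ is isolated.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) is the semicontinuity of $h^1(\O_U/I_C^m)$ for each $m$.

For (ii), the genus zero maps of class $\gamma$ into the trees form an
analytic subset of the relative moduli space, proper over $V$. Intersect
it with the irreducible components not contained in it, and let
$V_\gamma$ be the image in $V$. Fact (a) applies on the connected set
$V\setminus V_\gamma$. If $C\in V_\gamma$, choose an arc of stable maps
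leaving the trees. Keep one nonconstant component that leaves them, and
apply stable reduction. This is an escaping family.

For (iii), if $C$ is not isolated, a one-parameter family of irreducible
curves not in $C$ specializes to a cycle on $C$. Its flat limit has
$H^1(\O)=0$, so its general member is rational. The genus zero maps into
$C$ are then not open in the moduli space.
\end{proof}

\subsection{Arms}

Suppose that $C$ consists of a chain $D$ and several disjoint chains,
each attached to $D$ by its first curve. We call these \emph{arms}; an
arm with $p-1$ curves has \emph{weight} $p$.

An arm is \emph{standard} if its neighbourhood is the resolution of
(\ref{An}) with $\lambda_j=\lambda_j(s)$, where $\lambda_j(0)=0$ and the
$\lambda_j'(0)$ are distinct, and if $D$ is the strict transform of the
$a$-axis. Near the node on $D$ we then have coordinates $(a,w,s)$ with
\begin{equation}\label{chart}
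I_D=(w,s),\qquad x=aw,\qquad
b=w\prod_{j\ge1}\bigl(aw-\lambda_j(s)\bigr)\in I_D^p.
\end{equation}
At a general point of any curve of the arm, $x$ and $s$ generate $I_C$.
The arm contains all compact curves in its neighbourhood.

\begin{lem}\label{standard}
In a family of trees, a standard arm stays standard nearby, and
$a,b,x,s$ can be chosen to vary holomorphically.
\end{lem}
\begin{proof}
Since $H^1(\O)=0$ near the arm, $s$ extends to the family, and we may
assume that it vanishes on the arms. The family is now a deformation of
the resolved $A_{p-1}$ singularity, with $s$ as an extra parameter. By
(d) it has the form (\ref{An}), with all $\lambda_j=0$ on $s=0$. The
function $a$ is still a coordinate on $D$, along which $x=\varphi(a)$
and $s=\psi(a)$, with $\varphi(0)=\psi(0)=0$. Replace $x,s$ by
$x-\varphi(a)$, $s-\psi(a)$. The right side of (\ref{An}) changes by a
multiple of $a$, which we absorb into $b$. The resolution is unchanged.
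\end{proof}

\begin{lem}\label{euler}
Suppose that all arms are standard, of weights $p_i$, and let $\pi$ be
their contraction. Let $Z_k$ be defined by the ideal which $\pi_*I_D^k$
generates. Then $Z_k$ is supported on $C$,
$R\pi_*\O_{Z_k}=\pi_*\O_U/\pi_*I_D^k$, and
\[
\chi(\O_{Z_k})\le\Bigl(2-\sum_i\bigl(1-\tfrac1{p_i}\bigr)\Bigr)
\frac{k^3}6+O(k^2).
\]
\end{lem}
\begin{proof}
The support is $\pi^{-1}\pi(D)=C$. The ideal has direct image
$\pi_*I_D^k$. Its $R^1\pi_*$ vanishes, as it is generated by sections
and $R^1\pi_*\O_U=0$. This gives the second claim.

The conormal bundle of $D$ has rank two and degree two, so
$\chi(\O_U/I_D^k)=\sum_{j<k}(j+1)^2=k^3/3+O(k^2)$. It remains to bound
the colength of the image of $\pi_*\O_U$ in $\O_U/I_D^k$ at an arm of
weight $p$. The stalk of $\pi_*\O_U$ is
$\cc\{a,x,s\}+b\,\cc\{b,x,s\}$. By (\ref{chart}), the image of the first
summand is $\bigoplus_{i+j<k}a^i\cc\{a\}w^is^j$, of colength
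$k^3/6+O(k^2)$. The image of the second is spanned by the $b^lx^is^j$
with $pl+i+j<k$, of which there are $k^3/(6p)+O(k^2)$.
\end{proof}

The extended Dynkin trees have $\sum(1-1/p_i)=2$. For $\widetilde E_6$,
$\widetilde E_7$, $\widetilde E_8$ the chain $D$ is one curve, and the
weights are $(3,3,3)$, $(2,4,4)$, $(2,3,6)$. For $\widetilde D_n$ it has
$n-3$ curves, with two arms of weight $2$ at each end.

\begin{prop}\label{wild}
If $\Gamma$ is neither Dynkin nor extended Dynkin, no tree of type
$\Gamma$ is acyclic.
\end{prop}
\begin{proof}
Subcurves of acyclic curves are acyclic. So we may assume that $\Gamma$
is an extended Dynkin tree with one vertex added. If the new vertex is
attached to $D$ or to the end of an arm, then $\sum(1-1/p_i)>2$.
Otherwise the type is $\widetilde E_n$, and we prolong $D$ along the arm
up to the new branching. There are now four arms, not all of weight $2$,
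so again the sum exceeds $2$.

Trees of type $\Gamma$ with standard arms exist: glue such arms onto a
chain. If an acyclic tree existed too, Lemmas~\ref{generic}(i) and
\ref{standard} would give an acyclic tree with standard arms. But
Lemma~\ref{euler} gives $\chi(\O_{Z_k})<0$ for large $k$.
\end{proof}

\subsection{Two threefolds containing a Kodaira fibre}

Let $\Gamma$ be an extended Dynkin tree. Let $t:X\to\Delta$ be an
elliptic surface with one singular fibre $\delta$, of type $\Gamma$ and
with support $C$. It is the minimal resolution of a Weierstrass model
$y^2=x^3+a_2(t)x^2+a_4(t)x+a_6(t)$, and carries the symplectic form
$\omega=dt\wedge dx/y$. Varying the $a_i$ among polynomials of large
degree induces all deformations of the rational double point. By (d),
after a finite base change we get a smooth family of elliptic surfaces
$X_h$, with $X_0=X$. The period of $\delta$ is zero, and the period map
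on the root lattice $H_2(C)/\zz\delta$ is a submersion.

In a one-parameter deformation of $(X,\omega)$, the normal bundle of
$C_i$ is an extension of $\O$ by $\O(-2)$. Its class is the derivative of
the period of $C_i$. So $C_i$ is super-rigid when this derivative is
nonzero.

\begin{lem}\label{acyclic}
There is an acyclic tree of type $\Gamma$.
\end{lem}
\begin{proof}
Restrict the family $X_h$ to a general smooth arc through $0$, with
parameter $s$. Its total space $U$ is a tree of type $\Gamma$, and is
elliptically fibred by $(s,t)$. On the germ along $C$ we have
$H^1(\O_U)=\cc\{s,t\}\eta$, where $\eta$ restricts to a generator of
$H^1(\O_\delta)$.

Choose annuli as in Lemma~\ref{reglue}, with $s$ as one of the local
coordinates. Since $H^1(\O_C)=0$, we can represent $\eta$ by a function
$k\in I_C$ near the annuli. Reglue by the flow $\varphi_\epsilon$ of
$\theta=k\,\partial_s$. It fixes $C$, so we get a family of trees
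$U_\epsilon$. The derivation $g\mapsto[\theta g]$ from $\cc\{s,t\}$ to
$\cc\{s,t\}\eta$ takes $s$ to $\eta$. It is therefore a nonvanishing
vector field, and hence surjective.

Fix $m$, and let $H$ be the stalk at $\epsilon=0$ of the first direct
image of the family $\O_{U_\epsilon}/I_C^m$. The cocycles
$(\varphi_\epsilon^*g-g)/\epsilon$, for $g\in\cc\{s,t\}$, define elements
of $H$ killed by $\epsilon$. They reduce to the classes $[\theta g]$,
which span $H/\epsilon H=H^1(\O_U/I_C^m)$. By Nakayama's lemma
$\epsilon H=0$. So $H^1(\O_{U_\epsilon}/I_C^m)=0$ outside a discrete set
of $\epsilon$. Choose $\epsilon$ outside these sets for all $m$.
\end{proof}

For the second threefold, choose coordinates $(z,y)$ at a general point
of each $C_i$, with $C_i=\{y=0\}$ and $\omega=dz\wedge dy$. Cut
$X\times\Delta_s$ along annuli around $z=0$ and reglue by
\[
(z,y,s)\longmapsto(z,\,y+s/z,\,s).
\]
Call the result $T$. The same construction, in Darboux coordinates
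varying with $h$, turns $X_h$ into a threefold $T_h$. The regluing
preserves $\omega$ on the fibres of $s$ and changes the period of
$\gamma$ by $\pm2\pi i\,s|\gamma|$. Hence $C\subset T$ is a tree of type
$\Gamma$. By (d) and the change of coordinates in Lemma~\ref{standard},
its arms are standard, with this same function $s$.

\begin{lem}\label{count}
We have $N_0^{GW}(T,\gamma)=\sum_{k\mid\gamma}m_{\gamma/k}/k^3$, with
$m_\gamma$ as in (\ref{exponents}).
\end{lem}
\begin{proof}
The period of a compact curve vanishes. So all compact curves in $T$ lie
in $X$, and the rational ones lie in $C$. Choose a small $h$, general
subject to the vanishing of the period of $\gamma$ on $X_h$. The genus
zero maps of class $\gamma$ to $T_h$ land in singular fibres of $X_h$.
These are close to $C$, so by (a) we may count on $T_h$.

A Weierstrass surface has a cuspidal fibre in codimension one, and is
singular at the cusp in codimension two. Let $\beta$ be the image of
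$\gamma$ in the root lattice. By (d) there are three cases.
\begin{itemize}
\item If $\beta$ is not a multiple of a root, all fibres of $X_h$ are
irreducible and there are no curves of class $\gamma$.
\item If $\beta$ is a nonzero multiple of a root, there is one reducible
fibre, of type $I_2$. Its components have classes $\alpha$ and
$\delta-\alpha$, where $\alpha$ is the positive root proportional to
$\beta$.
\item If $\beta=0$, all singular fibres are of type $I_1$, and there are
$\chi(C)=r+1$ of them.
\end{itemize}
As in \cite{BL,BKL}, we lift genus zero maps to the universal cover of a
neighbourhood of the $I_1$ or $I_2$ fibre, where it becomes an infinite
chain. Near a finite subchain this threefold has the form (\ref{An})
with distinct $\lambda_j'(0)$. Adding general constants to the
$\lambda_j$ breaks the chain into disjoint super-rigid curves, one for
each connected subchain. So $k$ times a connected subchain contributes
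$1/k^3$, and other classes contribute nothing.

Up to deck transformations, an $I_1$ fibre has one subchain in each
class $j\delta$, $j\geq1$. An $I_2$ fibre has one in each class
$j\delta+\alpha$ and $j\delta+(\delta-\alpha)$, $j\ge0$, and its other
subchains are multiples of $\delta$. This is the stated formula.
\end{proof}

\subsection{Escaping families}

To carry Lemma~\ref{count} over to other trees, we must show that no
rational curve splits off when $T$ is deformed.

Let $C$ be a chain $D$ with standard arms, and let $D^\circ$ be the
complement of the arms. Suppose that $f:\Sigma\to\mathcal U$ is an
escaping family. By Lemma~\ref{standard}, $f(\Sigma_0)$ does not lie in
an arm. Call a component of $\Sigma_0$ \emph{central} if it dominates a
component of $D$. Let $\mathcal D\subset\mathcal U$ be the family of
chains, and let $\rho$ be the least order of vanishing of
$f^*I_{\mathcal D}$ along a central component. Then $0<\rho<\infty$.

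\begin{lem}\label{leading}
Let $g\in I_{\mathcal D}^k$ be defined near a point of $D^\circ$, or near
a whole arm. Then $f^*g/\epsilon^{k\rho}$ is holomorphic.
\end{lem}
\begin{proof}
The surface $\Sigma$ is normal and $\Sigma_0$ is reduced. In the part of
$\Sigma_0$ where $f^*g$ is defined, the noncompact irreducible components
are pieces of central ones, and every connected component contains one.
Suppose the least order $j$ of $f^*g$ along a component were less than
$k\rho$. Then $f^*g/\epsilon^j$ would vanish on the noncompact components
and be constant on the compact ones. It would vanish on all of them,
contrary to the choice of $j$.
\end{proof}

Write $\bar g$ for the restriction of $f^*g/\epsilon^{k\rho}$ to
$\Sigma_0$. Over $D^\circ$, the case $k=1$ defines a section $\nu$ of
$f^*N_D$, which is nonzero on some central component. For any $k$, the
function $\bar g$ is there the leading form of $g$ evaluated on $\nu$.

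\begin{prop}\label{noescape}
The tree $C\subset T$ has no escaping family of genus zero.
\end{prop}
\begin{proof}
Suppose that it has one. The function $\nu(s)$ extends over the arms by
Lemma~\ref{leading}, so it is a constant $\bar s$.

\emph{Step 1: $\bar s=0$.} The two pieces into which we cut $C$ have
Stein neighbourhoods in $X$ on which $\omega$ has holomorphic primitives
$\vartheta_1,\vartheta_2$. Regard these as one-forms on the two pieces of
$T$. On the overlap, $\vartheta=\vartheta_1-\vartheta_2$ satisfies
$d\vartheta=\pm ds\wedge dz/z$, with the same sign on every annulus.
Extend $\vartheta_1,\vartheta_2$ to Stein neighbourhoods in
$\mathcal U$.

Take a general circle in each annulus, and cut $\Sigma_\epsilon$ along
loops converging to the preimages of these circles. By Stokes' theorem
the total integral of $\vartheta$ over the loops is zero. For the same
reason its integral over each circle in the deformed tree is zero.
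Lemma~\ref{leading}, applied on the arms to $x$ and $s$, shows that the
loops lie within $O(\epsilon^\rho)$ of the deformed tree. Their
$s$-coordinate is $\epsilon^\rho(\bar s+o(1))$. Integrating $d\vartheta$
over the strips between the loops and their projections to the tree, we
find
\[
0=\epsilon^\rho\bigl(2\pi i\,|\gamma|\,\bar s+o(1)\bigr),
\]
where $\gamma\neq0$ is the class of $f$. So $\bar s=0$, and $\nu$ takes
values in $N_{D/X}$.

\emph{Step 2: a cyclic cover.} Let $\mu$ be the multiplicity of $D$ in
$\delta$. Near an arm of weight $p$, comparing divisors on $X$ shows that
$t$ is a unit times $b^{\mu/p}$. By (\ref{chart}) and
Lemma~\ref{standard}, this expression extends to a function in
$I_{\mathcal D}^\mu$. So the leading form of $t$, evaluated on $\nu$,
extends to all of $\Sigma_0$ and is a constant $\bar t$. As $\nu\ne0$, we
have $\bar t\ne0$.

Thus over $D^\circ$ the map $f|_{\Sigma_0}$ lifts to the curve in
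$N_{D/X}$ on which the leading form of $t$ equals $\bar t$. This is an
\'etale cyclic cover of degree $\mu$. Its completion $\widetilde D\to D$
has ramification index $p$ over the point where an arm of weight $p$ is
attached. If $D$ is irreducible, the components of $\widetilde D$ have
genus one by the Hurwitz formula, so a rational curve cannot dominate
them.

\emph{Step 3: reducible $D$.} Here $\Gamma=\widetilde D_n$ with $n\ge5$,
and $\widetilde D$ is a cycle of rational curves. Let $K\subset\Sigma_0$
be a connected component of the preimage of a node of $\widetilde D$.
Choose coordinates with $I_{\mathcal D}=(s,x_1x_2)$ at the node of $D$
below it. Since $\bar t\ne0$, near $K$ the function $f^*(x_1x_2)$ is
$\epsilon^\rho$ times a unit. So $f^*x_1$ and $f^*x_2$ have no zeros on
$\Sigma_\epsilon$ near $K$. If all branches of $\Sigma_0$ leaving $K$ lay
over the $x_1$-axis, the argument principle would produce zeros of
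$f^*x_1$, and likewise for $x_2$. So branches leave $K$ in both
directions.

Now orient the cycle $\widetilde D$. From any central component we can
pass through some $K$ over the next node, and on to a central component
over the next curve. This walk never stops or turns back, so the dual
graph of $\Sigma_0$ contains a circuit. That is impossible in genus
zero.
\end{proof}

Putting these results together, we obtain:

\begin{thm}\label{trees}
Let $\Gamma$ be a tree.
\begin{itemize}
\item[(i)] If $\Gamma$ is Dynkin or extended Dynkin, a very general tree
$C\subset U$ of type $\Gamma$ is isolated and acyclic, and
\[
Z_{GW}(U,C)=\prod_{Q(\gamma)=1}\Phi(v^\gamma)
\prod_{Q(\gamma)=0}\Phi(v^\gamma)^{r+1},
\]
the products being over nonzero cycles on $C$. The same holds for every
acyclic tree of type $\Gamma$ with no escaping family of genus zero. If
such a tree lies in $Y$, then $Z(Y,C)$ is $M(-q)^{\chi(Y)}$ times this
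product.
\item[(ii)] For any other $\Gamma$, no tree of type $\Gamma$ is acyclic,
and no isolated tree of type $\Gamma$ in $Y$ satisfies (\ref{product}).
\end{itemize}
\end{thm}
\begin{proof}
Part (ii) follows from Proposition~\ref{wild} and Theorem~\ref{main}.

Let $\Gamma$ be extended Dynkin, and let $V$ be a slice containing $T$
and the tree of Lemma~\ref{acyclic}. By Proposition~\ref{noescape}, $T$
lies in no $V_\gamma$. So a very general member of $V$ is acyclic and
lies in no $V_\gamma$. By Lemma~\ref{generic}, every member with these
two properties is isolated and has the genus zero invariants of
Lemma~\ref{count}. Proposition~\ref{GWproduct} expresses the same
invariants as $\sum_{k\mid\gamma}n_{\gamma/k}/k^3$. Hence
$n_\gamma=m_\gamma$, and (c) gives the formula for $Z(Y,C)$.

A Dynkin tree is a subtree of an extended one, and we use the
corresponding subtrees of our two examples. An escaping family for the
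subtree of $T$ within a slice would give one for $T$, by keeping the
remaining gluing data fixed. So the same argument applies.
\end{proof}

\section{Five lines on a quintic}

\subsection{An explicit condition for $\widetilde D_4$}

Let $C$ have type $\widetilde D_4$, with central curve $D$ and arms
$C_1,\dots,C_4$. Each arm is standard. Indeed, by (b) it contracts to
$ab=xy$, the image of $D$ is tangent to the $a$-axis after a linear
change of coordinates, and we straighten it as in Lemma~\ref{standard}.
Near the node we have coordinates $(a,w,y)$, with $x=aw$ and $b=wy$.

Let $S\cong\pp^1\times\pp^1$ be the surface of lines in $N_D$, with
tautological bundle $\O(-1,-1)$. The arm $C_i$ determines a point
$o_i\in S$, with local coordinates $a$ and $\xi=y/w$, and the tangent
direction $\ell_i=\{\xi=0\}$ at $o_i$. Note that $\partial_a$ spans the
subbundle $\O(-1)\subset N_{C_i}$ which contains the tangent line of $D$.
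Consider the condition:
\begin{itemize}
\item[$(*)$] There is a smooth curve $E\subset S$ of bidegree $(2,2)$,
passing through each $o_i$ in the direction $\ell_i$, such that
$\O_E(1,0)$, $\O_E(0,1)$, $o_1,\dots,o_4$ are linearly independent over
$\zz$ in $\operatorname{Pic}E$.
\end{itemize}

\begin{prop}\label{star}
If $(*)$ holds, then $C$ is acyclic and has no escaping family.
Condition $(*)$ holds for very general data $(o_i,\ell_i)$.
\end{prop}
\begin{proof}
Put $\tau=\O_E(1,1)(-\sum o_i)$, a line bundle of degree zero and
infinite order. Let $\mathfrak a_k\subset\O_S$ be the ideal generated at
each $o_i$ by the $a^j\xi^l$ with $j+2l\ge k$, and trivial elsewhere.
Restriction to $E$ gives, for $k\ge1$,
\begin{equation}\label{restrict}
0\to\mathfrak a_{k-2}(k-2,k-2)\to\mathfrak a_k(k,k)\to\tau^k\to0.
\end{equation}
Starting from $\O_S$ and $\O_S(-1,-1)$, we get
$H^1(\mathfrak a_k(k,k))=0$ for all $k\geq0$.

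The monomial $a^jw^{k-l}y^l$ extends over the arm exactly when
$k-l\le j+l$. So, in the notation of Lemma~\ref{euler}, the subsheaf
$\pi_*I_D^k/\pi_*I_D^{k+1}$ of $\Sym^kN_D^*$ is the direct image of
$\mathfrak a_k(k,k)$ under $S\to D$. It has no $H^1$, and therefore
$H^1(\O_{Z_k})=0$ for all $k$. Near an arm, $\pi_*I_D^k$ is generated by
monomials in $x,y,b$ of degree at least $k/2$. So every subscheme
supported on $C$ lies in some $Z_k$, and $C$ is acyclic.

Suppose there is an escaping family. Let $\Sigma'$ be the normalization
of a central component on which $\nu\ne0$. Then $\nu$ defines a
nonconstant map $g:\Sigma'\to S$ and a meromorphic section of
$g^*\O(-1,-1)$. By Lemma~\ref{leading}, $\bar x,\bar y,\bar b$ are
regular over the nodes. Hence the poles of $\nu$ lie over the $o_i$, and
their order is at most that of $g^*a$.

If $g(\Sigma')=E$, then $\nu$ is a nonzero regular section of
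$g^*\tau^{-1}$. So $\tau$ has finite order, which is false. Otherwise,
evaluate the equation of $E$ on $\nu$. Near each node this equation is a
combination of $b,x^2,xy,y^2$, so the result is regular, and hence a
nonzero constant. Thus $g(\Sigma')$ meets $E$ only at the $o_i$, which
gives a relation forbidden by $(*)$.

Finally, the tuples $(E,o_1,\dots,o_4)$ form an irreducible variety of
dimension $12$. Independence holds at a very general point, since the
$o_i$ and the nonzero class $\O_E(1,-1)$ can be chosen freely. There
(\ref{restrict}) gives $h^0(\mathfrak a_2(2,2))=1$, so the data
$(o_i,\ell_i)$ determine $E$. These data also have $12$ parameters, so
the map to them is dominant.
\end{proof}

\subsection{Realization by lines}

Write $(z_0,z_1;x_1,x_2,x_3)$ for coordinates on $\pp^4$, and let $D$ be
the line $x=0$. A quintic containing $D$ is $F=\sum x_jf_j(z)+G$, with
$G\in(x)^2$. For general quartics $f_j$ the line $D$ is super-rigid, and
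$S\subset\pp^1\times\pp^2$ is the surface $\sum x_jf_j(z)=0$. Choose four
general points $o_i=(c_i,e_i)$ of $S$. The $c_i$ are distinct, and no
three of the $e_i$ are collinear. Let $C_i\subset\pp^4$ be the line
joining $(c_i;0)$ to $(0;e_i)$.

\begin{lem}\label{realize}
Given directions $\ell_i$ transverse to the fibres of $S\to D$, we can
choose $G$ so that the quintic contains $C=D\cup C_1\cup\dots\cup C_4$,
is smooth along $C$, and makes $C$ a tree with data $(o_i,\ell_i)$.
\end{lem}
\begin{proof}
First fix $i$. Take affine coordinates $(a,w,y,y')$ in which $D$ is the
$a$-axis, $C_i$ is the $w$-axis, and the tangent hyperplane at the node
is $y'=0$. For $G\in I_{C_i}$ we have
$F\equiv ag_1(w)+yg_2(w)+y'g_3(w)$ modulo $I_{C_i}^2$. As $G$ varies, $g$
runs through all triples of quartics of the form
\[
g=\bigl(\kappa w+O(w^2),\ O(w),\ 1+O(w)\bigr),
\]
where $\kappa$ is fixed by the $f_j$. Given $\lambda$, choose general
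triples of quadrics
\[
\sigma_1=(1,\lambda w,-\kappa w)+O(w^2),\qquad\sigma_2=(0,1,0)+O(w).
\]
They are independent at every point of $\pp^1$, and the cross product
$g=\sigma_1\times\sigma_2$ has the required form. The quintic is then
smooth along $C_i$, with $N_{C_i}=\O(-1)\sigma_1\oplus\O(-1)\sigma_2$.
The surface $y=\lambda aw$ contains both lines and is tangent to
$\sigma_1$ to first order in $w$. So $\ell_i$ is the direction
$y/w=\lambda a$, of arbitrary slope.

It remains to make the four choices independently. The part of $G$ of
degree $k$ in $x$ is a form of bidegree $(5-k,k)$ on $\pp^1\times\pp^2$,
with $2\le k\le5$. Its class modulo $I_{C_i}^2$ is its $1$-jet at $o_i$
(for $k=5$, at $e_i$). We must realize every such jet by a form which
vanishes doubly at the other three points.

For $j\ne i$, let $K_j$ be the pair of lines joining $e_j$ to the two
points $e_l$ with $l\ne i,j$. The ratios of the three $K_j$ are local
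coordinates at $e_i$. For $k=4,5$, the products $K_jK_l$ times linear
forms therefore suffice. For $k=2,3$, multiply $K_j$ by the quadric in
$z$ vanishing at the two points $c_l$ with $l\neq i,j$. The resulting
forms $R_j$ vanish doubly at the other three points, and not at $o_i$.
The differentials of their ratios span the cotangent space of either
factor modulo that of the other. So the $R_j$ times linear forms in $z$,
or in $x$, give all jets.
\end{proof}

\begin{thm}\label{quintic}
Let $(Y,C)$ be very general among pairs consisting of a quintic
threefold and a union of five lines on it, one of which meets the other
four as above. Then $Y$ is smooth, $C$ is isolated, and
\[
Z(Y,C)=M(-q)^{-200}\prod_{\alpha}\Phi(v^\alpha)
\prod_{k\ge1}\Phi(v^{k\delta})^6.
\]
Here $\alpha$ runs over the positive real roots of $\widetilde D_4$, and
$\delta=2D+C_1+\dots+C_4$.
\end{thm}
\begin{proof}
The pairs form a projective bundle over an irreducible variety of
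general configurations of lines. The quintics containing $C$ have base
locus $C$. So by Bertini's theorem and Lemma~\ref{realize}, the general
$Y$ is smooth and its five lines are super-rigid. The same lemma shows
that a very general pair has very general data $(o_i,\ell_i)$. Now apply
Proposition~\ref{star} and Theorem~\ref{trees}(i).
\end{proof}

To record only the degree in $\pp^4$, set all $v_i=v$. The root system
$D_4$ has $4,3,3,1,1$ positive roots of heights $1,\dots,5$, and
$|\delta|=6$. So the five lines contribute
\[
Z(Y,C)=M(-q)^{-200}\prod_{d,m\ge1}\bigl(1-(-q)^mv^d\bigr)^{m\,n_d},
\]
where $n_1,n_2,n_3,\dots$ is the sequence $5,4,6,4,5,6$, repeated with
period six.

\end{document}
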